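# The 2-edge-connected blocks of a digraph, two edges at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiadis, Italiano, Laura and Parotsidis proved that the 2-edge-connected blocks of a digraph, and a subgraph with $O(n)$ edges that preserves them, can be computed in linear time. We give a short proof of both statements. The algorithm is one stack-based search, run on the graph and on its reverse. It uses no dominators, strong bridges, loop nesting forests, auxiliary graphs or independent spanning trees. Its only nontrivial data structure is static-tree set union, for which we include a proof.

## 1. Introduction

Two vertices of a digraph are *2-edge-connected* if they are equal, or if there are two edge-disjoint paths from each to the other. A *block* is a maximal set of pairwise 2-edge-connected vertices. We allow parallel edges and work on the standard RAM with words of logarithmic length.

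**Theorem** (Georgiadis, Italiano, Laura and Parotsidis [1]). *Given a digraph $G$ with $n$ vertices and $m$ edges, one can compute deterministically in $O(m+n)$ time:*

*(a) the partition of the vertices into blocks, after which any two vertices can be tested for 2-edge-connectivity in constant time;*

*(b) a spanning subgraph with $O(n)$ edges that has the same blocks and the same strong components as $G$.*

### Previous proofs

I know of three approaches.

1. The original proof [1] computes a dominator tree and the bridges of a flow graph, and uses them to split $G$ into auxiliary graphs. It repeats this in the reverse of each auxiliary graph, and then computes strong components in the second-level auxiliary graphs. Part (b) also needs the linear-time construction of independent spanning trees [9].

2. Georgiadis, Italiano and Parotsidis [2] gave a much simpler algorithm, the simplest previous one I know. It reads the blocks from two dominator trees and two loop nesting trees. Its proof needs linear-time algorithms for both kinds of tree and structural results relating them. Their subgraph for (b) again uses [9].

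3. Vertices can be classified by the minimal one-edge cuts that contain them, using Gabow's general minset-poset construction [3]. Georgiadis, Italiano and Kosinas developed this framework for 3-edge-connectivity [4], and Georgiadis, Giannis and Italiano apply it to 2-edge-connectivity [5].

### What is new

The contribution is a direct algorithm and proof. They rest on one observation about a pair of edges (Lemma 2), which holds for an arbitrary spanning in-tree. Three loop invariants then give (a). For (b), we keep the tree and the pairs of edges on which the search made progress. One of the same invariants shows that this subgraph works, so no second construction is needed.

Besides Menger's theorem and the linear-time computation of strong components [10], we use only the set-union structure of Gabow and Tarjan [7], reproved in the appendix. The simple linear-time algorithms for dominators and loop nesting forests already use this structure [8]. We keep that bottom layer and replace everything above it with one search.

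Several ideas are borrowed. The reduction to cuts that avoid a root (Lemma 1) is the viewpoint of [3–5], which is the closest relative of this proof. Our search replaces the poset construction used there. The stack of merging groups comes from path-based strong component algorithms [6]. Advancing the deeper of two pointers in a tree is a familiar device in dominator computations [11].

## 2. Traps

Every block lies in one strong component, and paths between vertices of a strong component stay inside it. We therefore treat each strong component separately, and assume that $G=(V,E)$ is strongly connected.

Fix $s\in V$. Add an artificial vertex $\bot\notin V$ and an artificial edge $(s,\bot)$. An edge *leaves* a set if its tail is in the set and its head is not. Every vertex reaches $\bot$, so at least one edge leaves each nonempty subset of $V$.

A **trap** is a set $S\subseteq V$ that exactly one edge leaves. This edge is its **exit**. By strong connectivity, the traps are $V$ itself and those subsets of $V\setminus\{s\}$ that exactly one edge of $G$ leaves.

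Call two vertices equivalent if every trap contains both or neither. The equivalence classes are the **classes** of $G$. The traps and classes of the reverse graph $G^R$ are defined in the same way, with the same $s$, adding $(s,\bot)$ after the reversal.

**Lemma 1.** *Two vertices are 2-edge-connected if and only if they lie in the same class of $G$ and in the same class of $G^R$.*

*Proof.* By Menger's theorem and strong connectivity, $u$ and $v$ fail to be 2-edge-connected exactly when some set $S\subseteq V$ contains just one of them and is left by just one edge of $G$. If $s\notin S$, this says that $S$ is a trap of $G$ separating them. If $s\in S$, it says that $V\setminus S$ is a trap of $G^R$ separating them. ∎

It thus suffices to compute the classes of $G$.

## 3. The two-edge lemma

Search backwards from $\bot$ to obtain any spanning tree directed towards $\bot$. For $v\in V$, let $t(v)$ be the tree edge out of $v$, and let $d(v)$ be the length of the tree path from $v$ to $\bot$. Put $d(\bot)=0$.

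Suppose that some vertices of $V$ have been declared **dead**. The **route** of an edge $e$ is the walk that starts with $e$ and, whenever it arrives at a dead vertex $w$, continues along $t(w)$. It stops on arriving at a vertex that is not dead, possibly $\bot$. Write $e^*$ for the last edge of the route, and $\operatorname{end}(e)$ for the head of $e^*$.

Each edge of a route determines the rest of the route. This has two consequences.

- **(R1)** If the routes of $e$ and $f$ share an edge, then $e^*=f^*$.
- **(R2)** When more vertices die, routes are only extended. Hence an equality $e^*=f^*$ stays true, and $e^*$ changes only when $\operatorname{end}(e)$ dies.

The next lemma holds for every set of dead vertices.

**Lemma 2.** *Suppose that $e^*\ne f^*$ and $d(\operatorname{end}(e))\ge d(\operatorname{end}(f))$. Then every trap that contains the tails of $e$ and $f$ contains $\operatorname{end}(e)$.*

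*Proof.* Let $S$ be such a trap, let $g$ be its exit, and let $y$ be the head of $g$. Suppose that $\operatorname{end}(e)\notin S$. Then the route of $e$ uses $g$. After $g$ it uses only tree edges, so $d(\operatorname{end}(e))\le d(y)$.

By (R1), the route of $f$ avoids $g$, so $\operatorname{end}(f)\in S$. The tree path from $\operatorname{end}(f)$ to $\bot$ must then use $g$. Hence $d(\operatorname{end}(f))>d(y)\ge d(\operatorname{end}(e))$, a contradiction. ∎

Since $V$ is a trap, the hypotheses imply in particular that $\operatorname{end}(e)\ne\bot$.

## 4. The algorithm

Each vertex is first **new**, then **live**, and finally **dead**. The live vertices are partitioned into **groups** $X_1,\dots,X_k$, kept on a stack with $X_k$ on top. Each group $X$ has a list $L(X)$ of edges whose tails are in $X$.

To **open** a new vertex $w$, make it live and push the group $\{w\}$, whose list consists of all edges with tail $w$. For $w=s$ this includes $(s,\bot)$. Initially all vertices are new and the stack is empty.

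```
while some vertex of V is not dead:
    if the stack is empty:
        open any new vertex                                (start)
    else if the list of the top group X has one edge:
        output X, pop it, and make its vertices dead       (retire)
    else:
        take any two edges e, f in the list of the top group X,
            named so that d(end(e)) >= d(end(f))
        w := end(e)
        if e* = f*:
            remove e from L(X)                             (drop)
        else if w is new:
            open w                                         (push)
        else:
            remove e from L(X)                             (merge)
            unite the group containing w with all groups
                above it, concatenating their lists
```

In a merge, $w$ is not new, not dead and not $\bot$, so it does belong to a group. We call the merge *proper* if $w\notin X$. Otherwise it changes no group's vertex set.

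Lists are never empty: the list of $\{w\}$ initially contains $t(w)$, and edges are removed only from lists with at least two edges. Every iteration opens a vertex, retires a group or removes an edge from a list. So the algorithm stops after at most $2n+m+1$ iterations.

**Lemma 3.** *The sets output are exactly the classes of $G$.*

*Proof.* We show that three invariants hold between iterations.

- **(A)** A trap that meets $X_i$ contains $X_i\cup\dots\cup X_k$.
- **(B)** If an edge $a$ has its tail in a group $X$, then $\operatorname{end}(a)\in X$ or $a^*=f^*$ for some $f\in L(X)$.
- **(C)** If an edge $a$ has a dead tail $v$, then $a^*=t(v)^*$.

All three are vacuous initially.

*Invariant (A).* Only pushes and proper merges need checking. In both, a trap that meets any group contains $X_k$ by (A), and therefore contains $w$ by Lemma 2. This settles a push. In a proper merge with $w\in X_i$, such a trap meets $X_i$, so by (A) it contains the whole new group $X_i\cup\dots\cup X_k$.

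*Invariants (B) and (C), in steps other than retire.* No vertex dies, so routes and (C) are unaffected. A newly opened group satisfies (B) because all edges with tail in it are listed. Uniting groups and their lists preserves (B). When $e$ is removed from a list, consider an edge $a$ that relied on the equality $a^*=e^*$. After a drop, $a^*=f^*$ and $f$ is still listed. After a merge, $\operatorname{end}(a)=w$ is in the same group as the tail of $a$.

*Invariants (B) and (C), in a retire step.* Let $L(X)=\{f\}$. We first show that, just before the step,

$$\text{some trap } S \text{ consists of } X \text{ and dead vertices only.}\tag{1}$$

Call an edge $a$ *good* if $\operatorname{end}(a)\in X$ or $a^*=f^*$. Whether $a$ is good depends only on $a^*$. Put

$$S=X\cup\{v : v \text{ is dead and } t(v) \text{ is good}\}.$$

By (B) and (C), every edge with tail in $S$ is good. Let $a$ be an edge leaving $S$, with head $y$. If $y$ were dead, then $t(y)^*=a^*$ would put $y$ in $S$. So $y$ is not dead, which gives $a^*=a$ and $\operatorname{end}(a)=y\notin X$. Since $a$ is good, $a=f^*$. Thus $f^*$ is the only edge that can leave the nonempty set $S$, which proves (1).

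After the step all of $S$ is dead, so the route of every edge with tail in $X$ passes through the exit of $S$. By (R1), invariant (C) holds for the newly dead vertices. By (R2), it still holds for the previously dead vertices, and (B) still holds for the remaining groups.

*Conclusion.* The output sets partition $V$. By (A), no trap splits an output set. By (1), each output set is separated by a trap from all sets output later. So the output sets are the classes. ∎

## 5. Running time: proof of (a)

Store the groups and their edge lists as linked lists. Number the vertices in the order in which they are opened, and let each group record its smallest number. All numbers in a group exceed all numbers in the groups below it. A merge can therefore unite the top two groups repeatedly, for as long as the smallest number in the top group exceeds the number of $w$. Each union takes constant time, and there are at most $n-1$ unions in total. One sweep through the vertices serves all start steps.

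The search thus takes $O(m+n)$ time, apart from at most two evaluations of $e\mapsto e^*$ per iteration. For these we use the following standard result.

**Lemma 4** (Gabow and Tarjan [7]). *Let a rooted tree with $N$ nodes be given, all unmarked. Any online sequence of $q$ operations of the following two kinds can be performed in $O(N+q)$ total time:*

- *$\operatorname{mark}(x)$: mark the non-root node $x$;*
- *$\operatorname{find}(x)$: return the first unmarked node on the path from $x$ to the root.*

Apply it to the tree whose nodes are our $m+1$ edges. The root is $(s,\bot)$, and the parent of an edge with head $w\in V$ is $t(w)$. When a vertex dies, mark all edges whose head is that vertex. Then $\operatorname{find}(e)=e^*$ by definition.

So the classes of $G$ and of $G^R$ can be computed in $O(m+n)$ time. Label each vertex with its pair of class numbers, and radix sort the pairs. By Lemma 1, the blocks are the sets of vertices with equal labels. A query compares two labels. ∎

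## 6. The sparse subgraph: proof of (b)

During the run on $G$, keep the tree edges, and keep the two edges $e,f$ of every push and every proper merge. There are at most $n-1$ pushes and at most $n-1$ proper merges. So at most $5(n-1)$ edges of $G$ are kept.

Do the same in the run on $G^R$, and restore the directions of the edges kept there. Let $H$ be the spanning subgraph of $G$ formed by all kept edges other than the artificial ones. It has at most $10(n-1)$ edges. It is strongly connected, since it contains a spanning tree directed towards $s$ and one directed away from $s$. Define its traps using the same $s$.

Consider again the run on $G$. The proof of Lemma 2 follows only $e$, $f$ and tree edges. So, for each kept pair $e,f$, that lemma also holds for the traps of $H$. The proof of (A) uses only Lemma 2, and only for the kept pairs. Hence (A) holds throughout this run for the traps of $H$ as well.

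It follows that no trap of $H$ splits a class of $G$. Symmetrically, no trap of $H^R$ splits a class of $G^R$. By Lemma 1, vertices that are 2-edge-connected in $G$ are 2-edge-connected in $H$. The converse holds because $H$ is a subgraph of $G$. ∎

## Appendix: proof of Lemma 4

This is the small-cluster method of [7], included for completeness. Assume $N\ge2$, and let $b=\lceil\frac12\log_2N\rceil$. A node counts as its own ancestor.

**Clusters.** Process the tree bottom-up. Each node $v$ forms a set $P(v)$ of at most $b$ nodes as follows. Add the sets $P(c)$ of its children, one at a time, to an initially empty pile. Whenever the pile has at least $b$ nodes, declare it a *cluster* with *anchor* $v$ and start a new pile. At the end, let $P(v)$ consist of $v$ and the remaining pile. The set $P(\text{root})$ is one last cluster, with no anchor.

The clusters partition the nodes, each has fewer than $2b$ nodes, and there are at most $N/b$ anchors. The path from a node $x$ to the root stays in the cluster of $x$ until it either ends or steps to that cluster's anchor, which we denote by $\operatorname{up}(x)$.

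**Inside a cluster.** Assign bit positions to the nodes of each cluster in postorder. Each node stores a bit mask of its ancestors in its cluster. Each cluster stores a mask of its unmarked nodes, so marking a node clears one bit.

The lowest set bit in the AND of these two masks gives $\operatorname{local}(x)$, the nearest unmarked ancestor of $x$ in its cluster. If there is none, we say that $\operatorname{local}(x)$ fails. This never happens in the root's cluster. A table of lowest set bits, with $2^{2b}\le4N$ entries, makes $\operatorname{local}$ a constant-time operation. The clusters, masks and table can be built in $O(N)$ time.

**Between clusters.** Keep the anchors in disjoint sets, initially singletons, each with one member as its representative. We maintain that the representative $\operatorname{rep}(y)$ of the set containing $y$ is an ancestor of $y$, and that all nodes from $y$ up to but excluding $\operatorname{rep}(y)$ are marked.

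```
find(x):
    if local(x) succeeds: return local(x)
    x := rep(up(x))
    while local(x) fails:
        y := rep(up(x))
        unite the sets of x and y, with representative y
        x := y
    return local(x)
```

Each move of $x$ goes towards the root and skips only marked nodes. So the answer is correct, and the property of representatives is preserved.

In the loop, $x$ and $y$ are distinct representatives, so every pass unites two different sets. There are therefore at most $N/b$ passes over all operations.

Let each anchor point to a record that holds its set's representative, size and member list. Then $\operatorname{rep}$ takes constant time. To unite two sets, move the members of the smaller into the record of the larger, and set that record's representative to $y$. An anchor moves at most $\log_2N$ times, because the size of its set at least doubles each time. All unions thus cost $O((N/b)\log N)=O(N)$, and the total time is $O(N+q)$. ∎
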